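\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theX}{Theorem}
\theoremstyle{definition}
\newtheorem*{defX}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lat}{\mathbb L}
\newcommand{\CA}{\mathcal A}
\newcommand{\CJ}{\mathcal J}
\newcommand{\CM}{\mathcal M}
\newcommand{\bM}{\bar{\mathcal M}}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ku}{\underline}
\newcommand{\ult}{\underline t}
\newcommand{\ue}{\underline\eta}
\newcommand{\ues}{\underline\eta^*}
\newcommand{\toric}[1]{\mathbb{TV}(#1)}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Toric deformations via smooth charts]
{Negative deformations of toric singularities via smooth charts}
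\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be an affine toric variety that is smooth in codimension two, and
let $R$ be a primitive lattice point of the dual cone. Altmann and Kastner
constructed the versal deformation of $Y$ in degree $-R$. We give a short
proof of their theorem that needs no description of $T^1_Y$ or $T^2_Y$.

A graded deformation is trivial on the chart of each two-dimensional face.
Comparing these trivializations yields its classifying map.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Versality of a family is usually established by two computations, one for
the Kodaira-Spencer map and one for the obstruction map. Both can be avoided
if the classifying map of a deformation can be written down directly. We do
this for the family constructed by Altmann and Kastner in \cite{AK}.

\subsection{}\label{intro-def}
Let $M$ and $N$ be dual lattices, and let $\sigma\subseteq N_\R$ be a
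pointed, rational, polyhedral cone whose two-dimensional faces are smooth.
Put $Y:=\toric{\sigma}=\Spec\C[\sigma^\vee\cap M]$, and fix a primitive
$R\in\sigma^\vee\cap M$. Coordinate rings are denoted by $A(\bullet)$.

As in \cite[(1.2) and Sect.~6]{AK}, a deformation of $Y$ is \emph{versal of
degree $-R$} if it is a maximal extension of the infinitesimal deformations
of this degree. That is, its Kodaira-Spencer map is an isomorphism onto
$T^1_Y(-R)$, and its obstruction map is injective. The second condition says
that the family does not extend, homogeneously or otherwise, to a larger
base germ with the same tangent space.

\subsection{}
For isolated Gorenstein singularities, such a family was found by Altmann
\cite{Al1}, and the situation of (\ref{intro-def}) was settled in \cite{AK}.
The proof there obtains flatness by lifting equations and relations. It then
evaluates both maps by means of the combinatorial formulas for $T^1_Y$ and
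$T^2_Y$ from \cite{Al2,Al3}. The generalizations in \cite{ACF} and \cite{F1}
also compute the obstruction map.

Recently, Filip \cite{F2} constructed a universal graded deformation without
such a computation, and without any smoothness hypothesis. His base is cut
out by the coefficients of the $S$-polynomial remainders of a perturbed
Gr\"obner basis, and he describes its reduced components by Minkowski
decompositions. To deduce the theorem of \cite{AK} from these results, one
would still have to identify this base, including its nilpotents, and the
family over it with those of \cite{AK}. Our argument arrives at the latter
directly and uses no Gr\"obner bases.

\subsection{}
Here is the idea. Each compact edge $d^i$ of the polyhedron
$Q:=\sigma\cap[R=1]$ gives a smooth chart of $Y$. A graded deformation is
trivial on this chart, and so the monomial $\chi^R$ acquires a preferred
lift $u_i=t+b_i$. At each vertex of $Q$, certain monomials have only one
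homogeneous lift. Passing along $d^i$ multiplies these lifts by powers of
$u_i$. Closed paths then give the equations of the base space, and paths
starting at the origin give the multiplication of the total space.

Several ingredients come from earlier work. The family itself, the relation
between power sums and binomials in Lemma~\ref{log}, and the use of monotone
paths in Lemma~\ref{convex} are from \cite{Al1,AK}. Flatness is obtained on
the level of semigroups as in \cite{ACF}. The graded deformation functor and
the use of unique homogeneous lifts on $Y$ appear in \cite{F2}; we apply
such lifts to the charts of $Y$. Restricting deformations to the smooth
locus goes back to Schlessinger \cite{Sch}, and Ilten and Robins \cite{IR}
glue trivial deformations of toric charts. One may also compare the points
$t=-b_i$ with the moving points in \cite{IV}, and our condition for closed
paths with the multiplicative condition for log structures in \cite{GS}.
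No result of these papers is assumed in the proof.

\subsection{}
Sect.~\ref{base} introduces the base space $\bM$, and Sect.~\ref{flat} the
family over it. Sect.~\ref{class} contains the main argument, and
Sect.~\ref{versal} translates its outcome into the terms of
(\ref{intro-def}). Together they prove \cite[Theorem 6.1]{AK} in the
following form.

\begin{theX}
The family $\bar X\times_{\bar S}\CM\to\bM$ is flat with special fiber $Y$,
and it is universal among graded deformations of $Y$ with parameters of
degrees $R,2R,3R,\dots$ In particular, it is versal of degree $-R$.
\end{theX}

The last section applies the method to the example of \cite{AK}.

\section{The base space}\label{base}

\subsection{}\label{setup}
Following \cite{AK}, we suppose that $Q$ has a lattice vertex, which we take
as the origin of $[R=1]$. We also suppose that $Q$ has a compact edge, as is
needed to define the family. (The remark in (\ref{unique}) shows that
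nothing deforms otherwise.) Thus $N=\lat\times\Z$, $M=\lat^*\times\Z$ and
$R=[0,1]$, and we regard $Q$ as a polyhedron in $\lat_\R$.

Let $\Lambda\subseteq\lat^*$ be the semigroup of those $c$ that are bounded
below on $Q$. For each $c\in\Lambda$ choose a vertex $v(c)$ at which $c$ is
minimal. For a vertex $v$ put
\[
h_v(c):=\lceil-\langle v,c\rangle\rceil\quad(c\in\lat^*),
\qquad\text{and let}\qquad h(c):=h_{v(c)}(c)\quad(c\in\Lambda).
\]
Then $[c,k]\in M$ is non-negative on the ray of $\sigma$ through $v$ if and
only if $k\ge h_v(c)$, and
\[
\sigma^\vee\cap M=\{[c,k]\mid c\in\Lambda,\ k\ge h(c)\}.
\]

Denote the compact edges of $Q$ by $d^1,\dots,d^m$. A \emph{path}
$\gamma=(v_0,\dots,v_p)$ is a sequence of vertices in which $v_{s-1}$ and
$v_s$ are joined by a compact edge $d^{i_s}$. For $c\in\Lambda$, the simplex
method joins every vertex to $v(c)$ by a \emph{monotone} path, i.e.\ one
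along which $c$ does not increase. (Descend to the face where $c$ is
minimal, and continue inside it with a form that is minimal only at $v(c)$.)
In particular, any two vertices are joined by a path.

\subsection{}\label{defV}
For a path $\gamma$ and $\ult\in\R^m$ write
$\gamma(\ult):=\sum_s t_{i_s}(v_s-v_{s-1})$.

\begin{defX}
Let $V\subseteq\R^m$ be the subspace given by the conditions
\begin{itemize}
\item[(a)] $t_i=t_j$ if $d^i$ and $d^j$ share a non-lattice vertex,
\item[(b)] $\gamma(\ult)=0$ if $\gamma$ is the boundary of a compact 2-face.
\end{itemize}
Let $\CM\subseteq\C^m$ be the subscheme with ideal
\[
\CJ:=(g_{n,k}\mid n\in V^\bot,\ k\ge1),\qquad
g_{n,k}(\ult):=\sum_i n_it_i^k .
\]
Finally, let $H$ be the image of $\N^m$ in
$V^*_\Z:=\Z^m/(V^\bot\cap\Z^m)\subseteq V^*$, and put
$\bar S:=\Spec\C[H]$.
\end{defX}

Thus $\bar S\subseteq\C^m$ is cut out by the binomials
$\ult^{n^+}-\ult^{n^-}$ with $n\in V^\bot\cap\Z^m$, where $n^+$ and $n^-$
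are the positive and negative parts of $n$. Since
$\ku1=(1,\dots,1)\in V$, the elements of $V^\bot$ have coordinate sum zero,
and those of $V^*_\Z$ have a well defined coordinate sum.

\begin{lemma}\label{log}
Let $B$ be a $\C$-algebra, $b\in B^m$, and $n\in\Z^m$ with $\sum_in_i=0$.
Then $\prod_i(t+b_i)^{n_i^+}=\prod_i(t+b_i)^{n_i^-}$ holds in $B[t]$ if and
only if $g_{n,k}(b)=0$ for all $k\ge1$.
\end{lemma}

\begin{proof}
The identity says that $\prod_i(1+b_i/t)^{n_i}=1$ in $B[[t^{-1}]]$. The
logarithm of this product is
$\sum_{k\ge1}\frac{(-1)^{k-1}}{k}\,g_{n,k}(b)\,t^{-k}$.
\end{proof}

\subsection{}\label{Mbar}
Applying the lemma to $B=A(\CM)$ and $b=\ult$, and then setting $t=0$, we
get $\CM\subseteq\bar S$. Moreover, for $n\in V^\bot$ we have
\[
g_{n,k}(\ult+s\ku1)=\sum_{j=1}^k\binom kj s^{k-j}g_{n,j}(\ult).
\]
Hence the polynomials $g_{n,k}(\ult-t_1\ku1)\in\C[t_i-t_1]$ generate $\CJ$,
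too. They define a subscheme $\bM\subseteq\C^m/\C\ku1$ with preimage $\CM$,
and
\[
A(\CM)=A(\bM)[t_1],\qquad T_0\bM=V_\C/\C\ku1 .
\]

\subsection{}
To a path $\gamma$ and an element $c\in\lat^*$ we attach the integral vector
\[
n(\gamma,c):=\sum_{s=1}^p\big(h_{v_s}(c)-h_{v_{s-1}}(c)\big)\,e_{i_s}
\in\Z^m .
\]
It is additive under concatenation of paths and changes sign under reversal.

The rounding error $\delta_v(c):=h_v(c)+\langle v,c\rangle$ vanishes at
lattice vertices. So if $\ult$ satisfies (a), then $\delta_v(c)\,t_i$ has
the same value for all $d^i$ containing $v$, which we denote by
$\delta_v(c)\,t_v$. These terms telescope along $\gamma$, giving
\begin{equation}\label{tele}
\langle\ult,n(\gamma,c)\rangle=-\langle\gamma(\ult),c\rangle
+\delta_{v_p}(c)\,t_{v_p}-\delta_{v_0}(c)\,t_{v_0}.
\end{equation}

\begin{lemma}\label{loops}
The space $V^\bot$ is spanned by the vectors $e_i-e_j$ from {\rm(a)} and the
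vectors $n(\gamma,c)$ with $\gamma$ closed and $c\in\lat^*$.
\end{lemma}

\begin{proof}
By \eqref{tele}, a vector $\ult$ is orthogonal to all of these if and only
if it satisfies (a) and $\gamma(\ult)=0$ for all closed $\gamma$. So we only
need the well-known fact that the boundaries of the compact 2-faces generate
all 1-cycles in the graph of compact edges. We recall its proof.

Choose a linear form $\varphi$ that separates the vertices and has compact
sublevel sets on $Q$. Let $v$ be the highest vertex of a given cycle. The
edges descending from $v$ correspond to those vertices of the vertex figure
at $v$ where $\varphi<\varphi(v)$. These span a connected subgraph, as
monotone paths in the vertex figure show. Each edge of this subgraph
corresponds to a 2-face of $Q$ with highest point $v$, which is therefore
compact. After adding multiples of the boundaries of such faces, our cycle
uses at most one edge at $v$. Being a cycle, it then uses none and lies
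strictly below $v$. Now use induction.
\end{proof}

\section{A flat family over $\bM$}\label{flat}

\subsection{}
By Lemma~\ref{loops}, the class of $n(\gamma,c)$ in $V^*_\Z$ depends only on
$c$ and the endpoints of $\gamma$.

\begin{defX}
Let $\ue_v(c)\in V^*_\Z$ be this class for a path from $0$ to $v$. For
$c,c'\in\Lambda$ put
\[
\ues(c):=\ue_{v(c)}(c),\qquad
\kappa(c,c'):=\ues(c)+\ues(c')-\ues(c+c').
\]
\end{defX}

The coordinate sum of $\ues(c)$ is $h(c)$. For a path from $0$ to $v(c)$,
the right hand side of \eqref{tele} is the definition of $\ues(c)$ used in
\cite[(3.4)]{AK}. So the two notations agree.

\begin{lemma}\label{convex}
{\rm(i)} All $\kappa(c,c')$ belong to $H$.\\
{\rm(ii)} Each $e_i$ has a positive multiple of the form $\kappa(c,c')$.
\end{lemma}

\begin{proof}
(i) Let $v:=v(c+c')$, and let $d^j$ contain $v$. By \eqref{tele}, the
difference $\ue_v(c)-h_v(c)e_j$ is linear in $c$. Hence
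\begin{align*}
\kappa(c,c')={}&\big(\ues(c)-\ue_v(c)\big)+\big(\ues(c')-\ue_v(c')\big)\\
&+\big(h_v(c)+h_v(c')-h_v(c+c')\big)\,e_j .
\end{align*}
The first summand is represented by $n(\gamma,c)$ for a monotone path
$\gamma$ from $v$ to $v(c)$, and this vector lies in $\N^m$. The same
applies to the second summand. The coefficient in the third is $0$ or $1$.

(ii) Let $v,w$ be the ends of $d^i$. Choose $c,c'\in\Lambda$, integral on
all vertices, such that $c$ is minimal only at $w$ and $c'$ only at $v$.
After replacing $c'$ by a large multiple, we have $v(c+c')=v$. Then only the
first summand survives, and it equals $\langle v-w,c\rangle\,e_i$.
\end{proof}

\subsection{}
For $c\in\Lambda$ let $Z_c\in\C[\lat^*\times V^*_\Z]$ be the monomial with
exponent $[c,\ues(c)]$. Choose finitely many $c^\nu\in\Lambda$ such that $R$
and the $[c^\nu,h(c^\nu)]$ generate $\sigma^\vee\cap M$. The scheme $\bar X$
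of \cite[Theorem 4.1]{AK} is the scheme theoretical image of a toric variety
under the monomials $Z_{c^\nu}$ and $t_i$. In other words, $A(\bar X)$ is
the $\C[H]$-subalgebra of $\C[\lat^*\times V^*_\Z]$ generated by the
$Z_{c^\nu}$. It is $M$-graded by $\deg t_i=R$ and $\deg Z_c=[c,h(c)]$.

\begin{theorem}\label{flat-thm}
We have
\begin{equation}\label{table}
A(\bar X)=\bigoplus_{c\in\Lambda}\C[H]\cdot Z_c,\qquad
Z_cZ_{c'}=\ult^{\kappa(c,c')}Z_{c+c'} .
\end{equation}
The composition $\bar X\times_{\bar S}\CM\to\CM\to\bM$ is flat, and its
fiber over $0$ is $Y$.
\end{theorem}

\begin{proof}
The product formula holds by definition of $\kappa$. So by
Lemma~\ref{convex}(i), the direct sum is a ring, and it contains
$A(\bar X)$. Conversely, let $c\in\Lambda$. We can write
$[c,h(c)]=\sum_\nu p_\nu[c^\nu,h(c^\nu)]$ with $p_\nu\in\N$, since $R$
cannot occur as a summand. Then $\prod_\nu Z_{c^\nu}^{p_\nu}$ is $Z_c$ times
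a monomial of $\C[H]$ of degree zero, so it equals $Z_c$. This proves
\eqref{table}.

It follows that $A(\bar X\times_{\bar S}\CM)$ is free over
$A(\CM)=A(\bM)[t_1]$, hence over $A(\bM)$. Over $0\in\bM$, all $t_i$ become
a single variable $t$, and $t^kZ_c\mapsto\chi^{[c,h(c)+k]}$ identifies the
fiber with $Y$.
\end{proof}

\section{The classifying map}\label{class}

\subsection{}
Let $B=\bigoplus_{k\ge0}B_k$ be a finite-dimensional graded $\C$-algebra
with $B_0=\C$. We give $B_k$ the degree $kR\in M$.

\begin{defX}
A \emph{graded deformation} of $Y$ over $B$ is a flat, $M$-graded
$B$-algebra $\CA$ together with a graded isomorphism
$\CA\otimes_B\C\cong A(Y)$. Isomorphisms of graded deformations have to
respect all these data.
\end{defX}

Via $t_i-t_1\mapsto b_i$, a graded homomorphism $A(\bM)\to B$ is the same as
a zero $b\in(B_1)^m$ of $\CJ$ with $b_1=0$. By \eqref{table}, the pullback
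of our family along it is
\[
\CA(b)=\bigoplus_{c\in\Lambda}B[t]\cdot Z_c,\qquad
Z_cZ_{c'}=\prod_i(t+b_i)^{\kappa_i}\cdot Z_{c+c'},
\]
where $(\kappa_i)\in\N^m$ is any representative of $\kappa(c,c')$.

\begin{theorem}\label{univ}
Every graded deformation $\CA$ of $Y$ over $B$ is isomorphic to $\CA(b)$ for
exactly one such $b$.
\end{theorem}

We prove existence in (\ref{lifts})--(\ref{mult}) and uniqueness in
(\ref{unique}).

\subsection{}\label{lifts}
For a face $\tau\le\sigma$, let $\CA_\tau$ be the restriction of $\CA$ to
the open subset $\toric{\tau}\subseteq Y$. It arises by inverting a
homogeneous element, so it is graded and flat over $B$, with special fiber
$\C[\tau^\vee\cap M]$. By a \emph{lift} of $r\in\tau^\vee\cap M$ we mean a
homogeneous element of $\CA_\tau$ of degree $r$ that reduces to $\chi^r$.
It is a unit if $\chi^r$ is a unit on $\toric{\tau}$.

For a flat module over a local Artinian ring, any lifting of a basis of the
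special fiber is a basis \cite[Theorem 7.10]{Ma}. So any choice of lifts
$y_r$ of the $r\in\tau^\vee\cap M$ is a $B$-basis of $\CA_\tau$. In
particular, all $\CA_\tau$ are subrings of the ring $\CA_T$ belonging to the
open torus $T\subseteq Y$, and we compute in this ring. Moreover, two lifts
of $r$ to $\CA_\tau$ differ by an element of $\bigoplus_k B_k\,y_{r-kR}$,
where $k\ge1$ and $r-kR\in\tau^\vee$. Since $R\in\tau^\vee$, and since we
may take $y_0=1$, this shows:
\begin{itemize}
\item[(L1)] If $r-R\notin\tau^\vee$, then $r$ has only one lift to
$\CA_\tau$.
\item[(L2)] If $\tau$ meets $Q$, then two lifts of $R$ to $\CA_\tau$ differ
by an element of $B_1$.
\end{itemize}

For a vertex $v$, write $\CA_v$ for the ring belonging to the ray through
$v$. By (L1), the element $[c,h_v(c)]$ has a unique lift $x_v(c)\in\CA_v$
for each $c\in\lat^*$. Likewise, $[c,h(c)]$ has a unique lift $x(c)\in\CA$
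for each $c\in\Lambda$, and $x(c)=x_{v(c)}(c)$.

\subsection{}\label{edges}
We now use the smoothness hypothesis. Let $\tau$ be the face of $\sigma$
spanned by $d^i$. There is a basis $r_1,r_2,\dots$ of $M$ with
\[
\tau^\vee\cap M=\N r_1+\N r_2+\sum_{j\ge3}\Z r_j .
\]
Lift each $r_j$ to $\CA_\tau$, and extend this choice to a group
homomorphism $\phi_i:M\to\CA_T^\times$. Let $\rho$ be $\tau$ or one of its
two rays. An element $r\in\rho^\vee\cap M$ has negative coefficients only at
those $r_j$ whose lifts are units of $\CA_\rho$. Hence $\phi_i(r)$ is a lift
of $r$ to $\CA_\rho$. By uniqueness,
\begin{equation}\label{key}
x_v(c)=\phi_i\big([c,h_v(c)]\big)
\qquad\text{for both ends $v$ of $d^i$ and all $c\in\lat^*$.}
\end{equation}

Put $u_i:=\phi_i(R)\in\CA_\tau$. Comparing it by (L2) with a lift of $R$ to
$\CA$, we see that $u_i\in\CA$. With $t:=u_1$ we obtain
\[
u_i=t+b_i,\qquad b_i\in B_1,\quad b_1=0 .
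\]
The elements $t^kx(c)$ with $k\ge0$ and $c\in\Lambda$ form a $B$-basis of
$\CA$. In particular, $B[t]\subseteq\CA$ is a polynomial ring.

\subsection{}\label{equations}
We claim that $b$ is a zero of $\CJ$. First, let $v$ be a non-lattice
vertex, and choose $c\in\lat^*$ with $\langle v,c\rangle\notin\Z$. Then
$h_v(c)+h_v(-c)=1$, so \eqref{key} gives
\[
u_i=x_v(c)\,x_v(-c)\qquad\text{for every $d^i$ containing $v$.}
\]
Hence $b_i=b_j$ whenever $d^i$ and $d^j$ share a non-lattice vertex.

Next, if $v,w$ are the ends of $d^i$, then \eqref{key} gives
$x_w(c)=u_i^{\,h_w(c)-h_v(c)}x_v(c)$. For a path $\gamma$ from an arbitrary
vertex $v$ to an arbitrary vertex $w$, it follows that
\begin{equation}\label{transport}
x_w(c)=\ku u^{\,n(\gamma,c)}\,x_v(c).
\end{equation}
If $\gamma$ is closed, this means $\ku u^{\,n(\gamma,c)}=1$. Clearing
denominators and using Lemma~\ref{log}, we get $g_{n(\gamma,c),k}(b)=0$ for
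all $k\ge1$. Since $g_{n,k}$ is linear in $n$, the claim follows from
Lemma~\ref{loops}.

\subsection{}\label{mult}
By the other direction of Lemma~\ref{log}, the unit $\ku u^{\,n}$ now
depends only on the class of $n\in\Z^m$ in $V^*_\Z$. For a path from the
vertex $0$ to $v(c)$, formula \eqref{transport} reads
\[
x(c)=\ku u^{\,\ues(c)}\,x_0(c).
\]
Here $x_0(c)=\phi_i([c,0])$ for any $d^i$ containing $0$, so $x_0(c)$ is
multiplicative in $c$. Therefore
\[
x(c)\,x(c')=\ku u^{\,\kappa(c,c')}\,x(c+c'),
\]
and $t^kZ_c\mapsto t^kx(c)$ is an isomorphism $\CA(b)\to\CA$ of graded
deformations.

\subsection{}\label{unique}
Finally, consider an isomorphism $\CA(b)\to\CA(b')$. By (L1) and (L2), it
sends $Z_c$ to $Z_c$, and $t$ to $t+\beta$ for some $\beta\in B_1$. Applying
it to the products provided by Lemma~\ref{convex}(ii), we find for each $i$
an exponent $p\ge1$ with
\[
(t+\beta+b_i)^p=(t+b'_i)^p .
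\]
The coefficients of $t^{p-1}$ give $\beta+b_i=b_i'$. The case $i=1$ shows
$\beta=0$, so $b=b'$. This completes the proof of Theorem~\ref{univ}.\qed

\begin{remark}
Suppose that $Q\neq\emptyset$ is one of the polyhedra excluded in
(\ref{setup}), and take any lattice point of $[R=1]$ as the origin. If $Q$
has compact edges but no lattice vertex, then all $u_i$ coincide by
(\ref{equations}). By \eqref{key}, all $\phi_i$ then equal a single $\phi$.
If $Q$ has no compact edge, it has only one vertex, and the construction of
(\ref{edges}) applied to its ray yields a homomorphism $\phi$. In both cases
$\phi(R)$ and all $\phi([c,h(c)])=x(c)$ lie in $\CA$. Thus $\phi$
trivializes $\CA$.
\end{remark}

\section{The Kodaira-Spencer map and the obstruction map}\label{versal}

What remains is a formal consequence of Theorem~\ref{univ}.

\begin{theorem}\label{main}
For the family $\bar X\times_{\bar S}\CM\to\bM$, the Kodaira-Spencer map is
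an isomorphism $V_\C/\C\ku1\to T^1_Y(-R)$, and the obstruction map is
injective. Thus the family is versal of degree $-R$.
\end{theorem}

\subsection{}\label{general}
We use two general facts, cf.\ \cite[\S5 and \S10]{Ha}. First, $T^1_Y$
classifies deformations over $\C[\varepsilon]/\varepsilon^2$. Second, let
$B'\to B$ be a surjection of local Artinian $\C$-algebras with
one-dimensional kernel $\C\varepsilon$. Then a deformation over $B$ has a
natural obstruction class in $T^2_Y$, which vanishes if and only if the
deformation extends to $B'$.

Both facts respect gradings. Let $\deg\varepsilon=kR$. Then the graded
deformations over $\C[\varepsilon]/\varepsilon^2$ are classified by
$T^1_Y(-kR)$. If $B'\to B$ and the deformation over $B$ are graded, lift its
equations $F$ and their relations $s$ homogeneously to $B'$. The obstruction
is represented by the map $o$ with $s\cdot F=\varepsilon\,o(s)$, so it lies
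in $T^2_Y(-kR)$. It vanishes if and only if the linear system
$s\cdot G=o(s)$ has a solution $G$ over $A(Y)$. In this case the appropriate
homogeneous component of $G$ is also a solution, and with this choice
$F-\varepsilon G$ defines a \emph{graded} extension.

\subsection{}
We now prove Theorem~\ref{main}. The tangent vectors of $\bM$ at $0$ are the
graded homomorphisms $A(\bM)\to\C[\varepsilon]/\varepsilon^2$ with
$\deg\varepsilon=R$. By Theorem~\ref{univ}, pulling back the family maps
them bijectively onto $T^1_Y(-R)$. This is the first assertion.

Write $A(\bM)=P/J$, where $P$ is the polynomial ring of functions on
$V_\C/\C\ku1$. Let $\gm\subseteq P$ be the ideal of the origin, so that
$J\subseteq\gm^2$, and put $W:=J/\gm J$. The obstruction map
$\lambda:W^*\to T^2_Y$ is the obstruction to extending our family over
$P/\gm J$. It sends $W_k^*$ to $T^2_Y(-kR)$. So it suffices to show that
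$\lambda(\psi)\ne0$ for every non-zero $\psi\in W_k^*$ with $k\ge2$.

Put $B:=P/(J+\gm^{k+1})$ and $B':=P/J'$, where $J'$ agrees with
$J+\gm^{k+1}$ except in degree $k$, and $J'_k:=\ker(\psi:J_k\to\C)$. This
$J'$ is an ideal because $\psi$ kills $(\gm J)_k$. By naturality,
$\lambda(\psi)$ is the obstruction to extending our family from $B$ to $B'$.

Suppose that it vanishes. By (\ref{general}) there is a graded extension,
and by Theorem~\ref{univ} it is induced by a graded map $P/J\to B'$. By the
uniqueness in that theorem, the composition $P/J\to B'\to B$ is the
projection. Now $B'\to B$ is bijective in degree one, and $P$ is generated
in degree one. So $P\to P/J\to B'$ is the projection as well. This gives
$J\subseteq J'$, contradicting $\psi\neq0$.\qed

\begin{remark}
Since $A(\bM)$ is generated in degree $R$, Theorem~\ref{univ} also shows
that $T^1_Y(-kR)=0$ for $k\ge2$.
\end{remark}

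\section{Example}

The polygon $Q$ of \cite[Sect.~7]{AK} has the vertices
\[
(0,0),\quad(1,0),\quad(2,1),\quad(1,2),\quad(\tfrac12,2),\quad(0,\tfrac12).
\]
Let $\gamma$ be the closed path through them in this order, with edges
$d^1,\dots,d^6$. The two non-lattice vertices force $u_4=u_5=u_6$. Rounding
up the coordinates of the vertices, we find
\[
n(\gamma,[-1,0])=(1,1,-1,0,-1,0),\qquad
n(\gamma,[0,-1])=(0,1,1,0,-1,-1).
\]
So the base space is described by the two identities
\[
u_1u_2=u_3u_4,\qquad u_2u_3=u_4^2
\]
between monic linear polynomials. With $\varepsilon:=u_3-u_4$, they amount
to $u_2=u_4-\varepsilon$, $u_1=u_4+2\varepsilon$ and $\varepsilon^2=0$.
Hence $\bM=\Spec\C[\varepsilon]/\varepsilon^2$.

The equations of the total space can be read off from \eqref{table}. For
instance, $\ues$ takes the values $e_1$, $e_2+e_3$ and $e_1+e_2$ at
$[-1,1]$, $[0,-1]$ and $[-1,0]$, respectively. This gives
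\[
Z_{[-1,1]}\,Z_{[0,-1]}=t_3\,Z_{[-1,0]},
\]
which is the first of the twenty lifted equations listed in \cite{AK}.

\begin{thebibliography}{ACF}

\bibitem[Al1]{Al1} K.~Altmann, \emph{The versal deformation of an isolated
toric Gorenstein singularity}, Invent.\ Math.\ \textbf{128} (1997),
443--479.

\bibitem[Al2]{Al2} K.~Altmann, \emph{Infinitesimal deformations and
obstructions for toric singularities}, J.~Pure Appl.\ Algebra \textbf{119}
(1997), 211--235.

\bibitem[Al3]{Al3} K.~Altmann, \emph{One parameter families containing
three-dimensional toric Gorenstein singularities}, in: Explicit birational
geometry of 3-folds, London Math.\ Soc.\ Lecture Note Ser.\ \textbf{281}
(2000), 21--50.

\bibitem[ACF]{ACF} K.~Altmann, A.~Constantinescu, M.~Filip, \emph{Versality
in toric geometry}, arXiv:2005.01884.

\bibitem[AK]{AK} K.~Altmann, L.~Kastner, \emph{Negative deformations of
toric singularities that are smooth in codimension two}, in: Deformations of
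surface singularities, Bolyai Soc.\ Math.\ Stud.\ \textbf{23} (2013),
13--55; arXiv:1109.3344.

\bibitem[F1]{F1} M.~Filip, \emph{Deformations of an affine Gorenstein toric
pair}, arXiv:2006.12960.

\bibitem[F2]{F2} M.~Filip, \emph{Minkowski decompositions and universal
equivariant deformations of toric pairs}, arXiv:2610.10230.

\bibitem[GS]{GS} M.~Gross, B.~Siebert, \emph{Mirror symmetry via logarithmic
degeneration data~I}, J.~Differential Geom.\ \textbf{72} (2006), 169--338.

\bibitem[Ha]{Ha} R.~Hartshorne, \emph{Deformation theory}, Graduate Texts in
Mathematics \textbf{257}, Springer, 2010.

\bibitem[IR]{IR} N.~Ilten, S.~Robins, \emph{Locally trivial deformations of
toric varieties}, arXiv:2409.02824.

\bibitem[IV]{IV} N.~Ilten, R.~Vollmert, \emph{Deformations of rational
$T$-varieties}, J.~Algebraic Geom.\ \textbf{21} (2012), 531--562.

\bibitem[Ma]{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
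University Press, 1986.

\bibitem[Sch]{Sch} M.~Schlessinger, \emph{Rigidity of quotient
singularities}, Invent.\ Math.\ \textbf{14} (1971), 17--26.

\end{thebibliography}
\end{document}
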